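\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\D}{\mathcal{D}^\delta}
\newcommand{\K}{\mathcal{K}^\delta}
\newcommand{\G}{\mathcal{G}(\beta,K)}
\newcommand{\I}{\mathbb{I}}

\title{On Optimal Uniform Convergence of F-modeling based\\ Empirical Bayes Estimators of Variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the Bayes estimator of a variance can be learned from $N$ sample variances with $k$ degrees of freedom. Kwon and Zhao proved that their F-modeling based estimator converges to it uniformly on a fixed bounded interval, under moment conditions and without a rate. For $k\ge4$ and an arbitrary prior, we give a finite-sample bound that holds on the whole half-line. We show that the estimator is locally minimax, up to a constant depending only on $k$, at every prior, point and sample size, and we find the exact order of the minimax uniform error over all priors. No such rate exists for $k\le3$, and no estimator is consistent at all the observations for every prior. We also find the minimax rate on the interval of Kwon and Zhao under a moment bound. Their estimator can miss this rate by a power of $N$, and an extrapolated version attains it.
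\end{abstract}

{\bf Keywords: uniform convergence, minimax rate, empirical distribution function, adaptive estimation.}

\section{Introduction}

In the empirical Bayes approach of \cite{Robbins56}, a Bayes rule is learned from many parallel experiments. One may estimate the prior, or one may express the rule through the marginal distribution of the data \citep{Efron14}. Variances are a natural target, because genomic studies produce thousands of sample variances with few degrees of freedom each.

\cite{Smyth04} used an inverse gamma prior for this problem, and \cite{KG17} used the nonparametric maximum likelihood estimator. \cite{Robbins82} wrote the posterior mean of a variance in terms of the marginal distribution. Rates for density-based empirical Bayes rules in continuous exponential families were studied by \cite{Singh79}. More recently, \cite{IS25} obtained nearly parametric Hellinger rates for the maximum likelihood estimator in the chi-square model. \cite{Ho25} obtained nearly parametric regret bounds when the variances are bounded below and have light tails. These two papers control average errors. An average error says little about the units with extreme sample variances, which are often the ones selected for further study.

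\cite{KZ23} showed that, for one scale-invariant loss, the Bayes rule depends only on the marginal distribution function $F$. Substituting the empirical distribution function gives their F-modeling based estimator. Their main convergence result (Theorem 3.2 of the arXiv version) assumes two moment conditions. It states that the estimator converges almost surely to the Bayes rule, uniformly on a bounded interval $\D$, for each fixed $\delta>0$. This leaves open whether the conditions are needed, how far the interval can be enlarged, and what the best rate is.

In this work we answer the three questions. The moment conditions can be dropped (Theorem \ref{t:cons}). For $k\ge4$, the error admits an explicit bound on all of $(0,\infty)$, valid for every prior (Theorem \ref{t:line}). The bound is of optimal order, both locally at each prior and point (Theorem \ref{t:local}) and in the uniform norm (Theorem \ref{t:global}). Under a moment bound, we determine the minimax rate on $\D$ jointly in $N$ and $\delta$ (Theorem \ref{t:moment}). Here the original estimator can be improved. For an inverse gamma prior and $k>4$, its uniform error has order $N^{-2/k}$, whereas a fully data-driven modification has error at most $N^{-1/2+o(1)}$ (Theorem \ref{t:adapt}).

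Several of our tools are classical. The Bayes rule is a weighted mean residual life function. The unweighted function was studied by \cite{Yang78}, \cite{HW17} and \cite{CZ96}, and our deviation bounds are ratio-type inequalities in the manner of \cite{GK06}. The local benchmark follows \cite{DL91} and \cite{CL15}; see \cite{PW19} for two-point bounds in mixture models. The modified estimator combines the generalized jackknife \citep{SGO71} with a one-sided form of the method of \cite{Lepski91}. The main new step is the lower bound at an arbitrary prior. It requires a perturbation of $F$ that is concentrated near a given point and is still a chi-square mixture.

\section{Empirical Bayes Estimators for Variances}

Let $a=k/2$ and $\lambda_i=a/\sigma_i^2$. We assume that
\begin{equation}\label{model}
s_i^2\mid\lambda_i\overset{ind}{\sim}p_{\lambda_i},\qquad p_\lambda(x)=\frac{\lambda^ax^{a-1}e^{-\lambda x}}{\Gamma(a)},\qquad \lambda_i\overset{iid}{\sim}G,\qquad i=1,\dots,N,
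\end{equation}
where $G$ is any distribution on $(0,\infty)$. Equivalently, $s_i^2\mid\sigma_i^2\sim\sigma_i^2\chi^2_k/k$. Write $f$ and $F$ for the marginal density and distribution function, and $F_N$ for the empirical distribution function. For $j=1,2$, define
\[
\ell_j(x,u)=(x-u)^{j-1}x^{1-a}\,\I(x\ge u),\qquad M_j(u)=\int\ell_j(x,u)\,dF(x),\qquad V_j(u)=\int\ell_j(x,u)^2\,dF(x).
\]
Let $\hat M_j$ and $\hat V_j$ be the same integrals with respect to $F_N$. By Tonelli's theorem,
\begin{equation}\label{laplace}
M_j(u)=\frac1{\Gamma(a)}\int\lambda^{a-j}e^{-\lambda u}\,dG(\lambda).
\end{equation}
Hence the Bayes rule at $s^2=u$ for the loss $(\sigma^2/\hat\sigma^2-1)^2$ is
\begin{equation}\label{bayes}
\sigma_G^2(u)=\frac{E(\sigma^4\mid s^2=u)}{E(\sigma^2\mid s^2=u)}=a\,\frac{M_2(u)}{M_1(u)}.
\end{equation}
This is the formula of \cite{KZ23}, who assume $M_1(0)<\infty$ and $M_2(0)<\infty$. The rule is finite for every prior if $k\ge4$. If $k\le3$, it is finite exactly when $E\sigma^{4-k}<\infty$. It is nondecreasing in $u$, because $M_2$ is log-convex and $M_2'=-M_1$. The estimator of Kwon and Zhao is
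\[
\hat\sigma_F^2(u)=a\,\hat M_2(u)/\hat M_1(u).
\]
Here and below, an estimator of this form is set equal to $u$ unless its numerator and denominator are both positive and finite.

The weight $x^{1-a}$ makes $\hat M_j(u)$ unstable for small $u$. We therefore also consider extrapolating from the right. For $h\ge0$ and an integer $m\ge1$, put
\[
\hat M_j(u;h,m)=\sum_{i=1}^m(-1)^{i-1}\binom mi\hat M_j(u+ih),\qquad \hat\sigma^2_{h,m}(u)=a\,\frac{\hat M_2(u;h,m)}{\hat M_1(u;h,m)}.
\]
The choice $h=0$ gives $\hat\sigma_F^2$. By (\ref{laplace}), the mean of $\hat M_j(u;h,m)$ is $M_j(u)-b_j(u;h,m)$, where
\begin{equation}\label{bias}
b_j(u;h,m)=\frac1{\Gamma(a)}\int\lambda^{a-j}e^{-\lambda u}(1-e^{-\lambda h})^m\,dG(\lambda)\ge0.
\end{equation}
Since the bias has a known sign, $h$ and $m$ can be chosen by maximizing a lower confidence bound. For $k\ge4$, $N\ge2$ and $N_*=N/\log N$, let
\[
\hat\rho_j(u)=4\{\hat V_j(u)/N_*\}^{1/2}+26u^{j-a}/N_*,\qquad
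\check M_j(u)=\sup_{h\ge0,\,m\ge1}\big\{\hat M_j(u;h,m)-2^m\hat\rho_j(u+h)\big\}.
\]
The adaptive estimator is $\hat\sigma^2_A(u)=a\check M_2(u)/\check M_1(u)$.

\section{Theoretical Properties}

We measure relative error by the metric
\[
d(x,y)=\min\{1,|\log(x/y)|\}.
\]
Infima over $\tilde\sigma^2$ range over all estimators based on $s_1^2,\dots,s_N^2$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $k$, and $\asymp$ means equality up to such constants. A bound that holds simultaneously in $u$ applies at $u=s_i^2$ for any data-selected set of indices. It also applies at a new observation $u=s_0^2$, as in finite Bayes inference.

The set used by \cite{KZ23} is the bounded interval $\D=\{u>0:M_1(u)>\delta\}$. We first remove their moment conditions and show that some restriction on the range must remain.

\begin{theorem}\label{t:cons}
Assume Model (\ref{model}) with $k\ge1$.

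(i) If the Bayes rule is finite, then $\sup_{0<u\le D}|\hat\sigma_F^2(u)-\sigma_G^2(u)|\to0$ almost surely for every $D<\infty$.

(ii) For every sequence of estimators $\tilde\sigma^2$, there is a prior with $\sigma^2\ge1$ and all moments finite under which $\max_{i\le N}d\{\tilde\sigma^2(s_i^2),\sigma_G^2(s_i^2)\}$ does not tend to zero in probability.
\end{theorem}

We now describe the error at each point. For $k\ge4$ and real $n>0$, define
\[
\rho_j(u,n)=\Big\{\frac{V_j(u)}{n}\Big\}^{1/2}+\frac{u^{j-a}}n,\qquad
\varepsilon_n(u)=\min\Big\{1,\sum_{j=1}^2\frac{\rho_j(u,n)}{M_j(u)}\Big\},\qquad
\kappa(u)=\min_{j=1,2}u^{a-j}M_j(u).
\]
We write $\varepsilon_n(u;G)$ to display the prior. Since $\ell_j(x,u)\le u^{j-a}$, we have $0<\kappa(u)\le1$ and
\begin{equation}\label{crude}
\varepsilon_n(u)\le4\{n\kappa(u)\}^{-1/2}.
\end{equation}
Thus $N\kappa(u)$ acts as an effective sample size at $u$.

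\begin{theorem}\label{t:line}
Let $k\ge4$, and let $G$ be any prior. For every $u>0$, $E\,d\{\hat\sigma_F^2(u),\sigma_G^2(u)\}\le2\varepsilon_N(u)$. For every $t\ge1$, with probability at least $1-e^{-t}$,
\[
d\{\hat\sigma_F^2(u),\sigma_G^2(u)\}\le C\,\varepsilon_{N/\tau(u)}(u)\quad\text{for all }u\in(0,\infty),\qquad\text{where }\tau(u)=t+\log\frac1{\kappa(u)}.
\]
\end{theorem}

The estimator $\hat\sigma_F^2$ makes no use of the smoothness of $F$. The next theorem shows that, when the prior is unrestricted, this costs only a constant factor.

\begin{theorem}\label{t:local}
(i) Let $k\ge4$. There are constants $c$ and $C$ such that the following holds for every prior $G$, every $u>0$ and every $N\ge1$. Let $\mathcal H$ be the set of priors $H$ within total variation distance $N^{-1/3}$ of $G$ that satisfy $\varepsilon_N(u;H)\le C\varepsilon_N(u;G)$. Then
\[
c\,\varepsilon_N(u;G)\le\inf_{\tilde\sigma^2}\sup_{H\in\mathcal H}E_H\,d\{\tilde\sigma^2(u),\sigma_H^2(u)\}\le\sup_{H\in\mathcal H}E_H\,d\{\hat\sigma_F^2(u),\sigma_H^2(u)\}\le2C\varepsilon_N(u;G).
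\]

(ii) Let $k\le3$, and consider only priors with a finite Bayes rule. For every $u$ and $N$, the minimax risk over any total variation neighborhood of any such prior is at least $1/2$.
\end{theorem}

The logarithm in Theorem \ref{t:line} is also needed. Consider the scale-free counterpart of $\D$,
\[
\K=\{u>0:\kappa(u)\ge\delta\}.
\]
For every prior, these sets increase to $(0,\infty)$ as $\delta\downarrow0$.

\begin{theorem}\label{t:global}
Let $k\ge4$. For all $N\ge1$ and $0<\delta\le c$,
\[
\inf_{\tilde\sigma^2}\sup_G\;E_G\sup_{u\in\K}d\{\tilde\sigma^2(u),\sigma_G^2(u)\}\asymp\min\Big[1,\Big\{\frac{\log(1/\delta)}{N\delta}\Big\}^{1/2}\Big],
\]
where $G$ ranges over all priors. The estimator $\hat\sigma_F^2$ attains this order for all $\delta$.
\end{theorem}

In particular, the minimax error on $\mathcal K^{\delta_N}$ tends to zero if and only if $N\delta_N/\log N\to\infty$. For bounded variances, the whole half-line can be covered.

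\begin{corollary}\label{c:as}
Let $k\ge4$. If $N\delta_N/\log N\to\infty$, then for every prior
\[
\sup_{u\in\mathcal K^{\delta_N}}\big|\hat\sigma_F^2(u)/\sigma_G^2(u)-1\big|\overset{a.s.}{\to}0.
\]
If $\sigma^2$ is bounded above, then $\sup_{u>0}|\hat\sigma_F^2(u\wedge\sqrt{\log N})-\sigma_G^2(u)|\to0$ almost surely.
\end{corollary}

We return to $\D$, which includes arbitrarily small values of $u$. For $\beta>0$ and $K>0$, let
\[
\G=\Big\{G:\int\lambda^{a-1+\beta}\,dG(\lambda)\le\Gamma(a)K\Big\},\qquad
\mathcal R(\tilde\sigma^2,G)=E_G\sup_{u\in\D}d\{\tilde\sigma^2(u),\sigma_G^2(u)\},
\]
where a supremum over the empty set is zero. The condition $M_1(0)<\infty$ of \cite{KZ23} corresponds to $\beta=0$. Put
\[
\Lambda=(K/\delta)^{1/\beta},\qquad q=\delta\Lambda^{1-a},\qquad n=Nq.
\]
Define $r(n)=1$ for $n<1$, and for $n\ge1$ define
\begin{equation}\label{rate}
r(n)=\begin{cases}
n^{-\beta/(\beta+a-1)},&\beta<1,\\
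n^{-\beta/(2\beta+a-2)},&\beta\ge1,\ k>4,\\
\{\log(en)/n\}^{1/2},&\beta\ge1,\ k=4.
\end{cases}
\end{equation}
In the next two theorems and their proofs, constants may also depend on $\beta$.

\begin{theorem}\label{t:moment}
Let $k\ge4$.

(i) If $m=\lceil\beta\rceil$ and $h=r(n)^{1/\beta}/\Lambda$, then $\sup_{G\in\G}\mathcal R(\hat\sigma^2_{h,m},G)\le Cr(n)$. The same bound holds for $\hat\sigma_F^2$ if $\beta\le1$ or $k=4$.

(ii) If $q\le c$, which holds for all small $\delta$, then
\[
\inf_{\tilde\sigma^2}\sup_{G\in\G}\mathcal R(\tilde\sigma^2,G)\asymp r(n),\qquad
\inf_{\tilde\sigma^2}\sup_{G\in\G}E_G\sup_{u\in\D}|\tilde\sigma^2(u)-\sigma_G^2(u)|\asymp\delta^{-1/(a-1)}r(n).
\]

(iii) Let $k>4$. For every fixed prior with $E\sigma^{-k}<\infty$ and $\D\ne\emptyset$, we have $\mathcal R(\hat\sigma_F^2,G)\asymp N^{-2/k}$ as $N\to\infty$, with constants depending on $G$ and $\delta$.
\end{theorem}

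So $\hat\sigma_F^2$ has the minimax rate on $\D$ exactly when $\beta\le1$ or $k=4$. This is consistent with Theorem \ref{t:local}. For small $u$, the least favorable neighbors in that theorem add mass at $\lambda$ of order $1/u$, and a moment bound limits such mass. The adaptive estimator performs well in both settings.

\begin{theorem}\label{t:adapt}
Let $k\ge4$.

(i) For every prior, with probability at least $1-16N^{-2}$, the following holds for all $u>0$:
\[
d\{\hat\sigma_A^2(u),\sigma_G^2(u)\}\le C\inf_{h\ge0,\,m\ge1}\sum_{j=1}^2\frac{b_j(u;h,m)+2^m\rho_j(u+h,N_*)}{M_j(u)}.
\]
On this event the error is at most $C\varepsilon_{N_*}(u)$ for all $u>0$. It is also at most $Cr(n/\log N)$ on $\D$, for all $\delta$ and all $(\beta,K)$ such that $G\in\G$.

(ii) Fix $k>4$, $\beta>1$, $K$ and $\delta$ with $q\le c$. There is a two-point prior $G_0$ with the following property. If $\mathcal R(\tilde\sigma^2,G_0)=O(N^{-\gamma})$ for some $\gamma>\beta/(2\beta+a-2)$, then
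\[
\liminf_{N\to\infty}\ \sup_{G\in\G}\mathcal R(\tilde\sigma^2,G)\big/r(n/\log N)>0.
\]
\end{theorem}

A two-point prior belongs to $\mathcal G(\beta',K')$ for every $\beta'>\beta$ and some $K'$. Part (ii) therefore shows that, for $k>4$ and $\beta>1$, the logarithm in part (i) is the unavoidable price of not knowing $\beta$.

\section{An Example}

Let $k>4$, and let $\lambda$ have a gamma distribution with shape $\alpha$ and rate one. This is the inverse gamma prior of \cite{Smyth04}. Here $M_j(u)\propto(1+u)^{j-a-\alpha}$. With constants depending also on $\alpha$, direct integration gives
\[
\varepsilon_N(u)\asymp\begin{cases}\min\{1,(u^{2-a}/N)^{1/2}+u^{1-a}/N\},&u\le1,\\ \min\{1,(u^\alpha/N)^{1/2}\},&u\ge1,\end{cases}
\]
and $\kappa(u)\asymp u^{-\alpha}$ for $u\ge1$. By Theorem \ref{t:cons} and Corollary \ref{c:as}, the relative error of $\hat\sigma_F^2$ tends to zero uniformly on $(0,D_N]$ whenever $D_N^\alpha=o(N/\log N)$. The largest sample variance has order $N^{1/\alpha}$, so this range falls short of it by little more than a power of $\log N$.

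On a fixed set $\D$, the uniform error of $\hat\sigma_F^2$ has order $N^{-2/k}$. The prior belongs to some $\G$ for every $\beta$, so the uniform error of $\hat\sigma_A^2$ is at most $N^{-1/2+o(1)}$. For $k=10$, the exponent improves from $1/5$ to $1/2$.

\section{Conclusion}

For $k\ge4$ and an unrestricted prior, the F-modeling based estimator recovers the Bayes rule at the best possible rate, both pointwise and uniformly. When small variances are rare, extrapolation gives a faster rate, which is again optimal.

All our rates are up to constants. The constants in $\hat\sigma_A^2$ are conservative, and we have not studied its numerical performance. The upper bounds apply at the observed sample variances, while the lower bounds in Theorems \ref{t:local}--\ref{t:adapt} concern the rule as a function of $u$, as needed for a new observation. Sharp constants and unequal degrees of freedom remain to be treated.

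\begin{thebibliography}{99}
\bibitem[Bousquet(2002)]{Bousquet02} Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. \textit{C. R. Math. Acad. Sci. Paris} \textbf{334}, 495--500.
\bibitem[Brown \& Low(1996)]{BL96} Brown, L. D. \& Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. \textit{Ann. Statist.} \textbf{24}, 2524--2535.
\bibitem[Cai \& Low(2015)]{CL15} Cai, T. T. \& Low, M. G. (2015). A framework for estimation of convex functions. \textit{Statist. Sinica} \textbf{25}, 423--456.
\bibitem[Cs\"org\H{o} \& Zitikis(1996)]{CZ96} Cs\"org\H{o}, M. \& Zitikis, R. (1996). Mean residual life processes. \textit{Ann. Statist.} \textbf{24}, 1717--1739.
\bibitem[Donoho \& Liu(1991)]{DL91} Donoho, D. L. \& Liu, R. C. (1991). Geometrizing rates of convergence, II. \textit{Ann. Statist.} \textbf{19}, 633--667.
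\bibitem[Efron(2014)]{Efron14} Efron, B. (2014). Two modeling strategies for empirical Bayes estimation. \textit{Statist. Sci.} \textbf{29}, 285--301.
\bibitem[Gin\'e \& Koltchinskii(2006)]{GK06} Gin\'e, E. \& Koltchinskii, V. (2006). Concentration inequalities and asymptotic results for ratio type empirical processes. \textit{Ann. Probab.} \textbf{34}, 1143--1216.
\bibitem[Hall \& Wellner(2017)]{HW17} Hall, W. J. \& Wellner, J. A. (2017). Estimation of mean residual life. arXiv:1707.02484.
\bibitem[Ho(2025)]{Ho25} Ho, S. C. (2025). Large-scale estimation under unknown heteroskedasticity. arXiv:2507.02293.
\bibitem[Ignatiadis \& Sen(2025)]{IS25} Ignatiadis, N. \& Sen, B. (2025). Empirical partially Bayes multiple testing and compound $\chi^2$ decisions. \textit{Ann. Statist.} \textbf{53}, 1--36. arXiv:2303.02887.
\bibitem[Koenker \& Gu(2017)]{KG17} Koenker, R. \& Gu, J. (2017). REBayes: An R package for empirical Bayes mixture methods. \textit{J. Statist. Software} \textbf{82}, 1--26.
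\bibitem[Kwon \& Zhao(2023)]{KZ23} Kwon, Y. \& Zhao, Z. (2023). On F-modelling-based empirical Bayes estimation of variances. \textit{Biometrika} \textbf{110}, 69--81. arXiv:1806.06377.
\bibitem[Lepski(1991)]{Lepski91} Lepski, O. V. (1991). On a problem of adaptive estimation in Gaussian white noise. \textit{Theory Probab. Appl.} \textbf{35}, 454--466.
\bibitem[Polyanskiy \& Wu(2019)]{PW19} Polyanskiy, Y. \& Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
\bibitem[Robbins(1956)]{Robbins56} Robbins, H. (1956). An empirical Bayes approach to statistics. In \textit{Proc. Third Berkeley Symp. Math. Statist. Probab.}, vol. 1, 157--163.
\bibitem[Robbins(1982)]{Robbins82} Robbins, H. (1982). Estimating many variances. In \textit{Statistical Decision Theory and Related Topics III}, 251--261.
\bibitem[Schucany et al.(1971)]{SGO71} Schucany, W. R., Gray, H. L. \& Owen, D. B. (1971). On bias reduction in estimation. \textit{J. Amer. Statist. Assoc.} \textbf{66}, 524--533.
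\bibitem[Singh(1979)]{Singh79} Singh, R. S. (1979). Empirical Bayes estimation in Lebesgue-exponential families with rates near the best possible rate. \textit{Ann. Statist.} \textbf{7}, 890--902.
\bibitem[Smyth(2004)]{Smyth04} Smyth, G. K. (2004). Linear models and empirical Bayes methods for assessing differential expression in microarray experiments. \textit{Statist. Appl. Genet. Mol. Biol.} \textbf{3}, Article 3.
\bibitem[van der Vaart \& Wellner(1996)]{VW96} van der Vaart, A. W. \& Wellner, J. A. (1996). \textit{Weak Convergence and Empirical Processes}. Springer.
\bibitem[Yang(1978)]{Yang78} Yang, G. L. (1978). Estimation of a biometric function. \textit{Ann. Statist.} \textbf{6}, 112--116.
\end{thebibliography}

\appendix
\section{Technical proofs}

Write $Pg=\int g\,dF$ and $P_Ng=\int g\,dF_N$. Let $[\lambda]$ denote the unit mass at $\lambda$. Any estimator of the form $\tilde\sigma^2=a\tilde M_2/\tilde M_1$ satisfies
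\begin{equation}\label{ratio}
d(\tilde\sigma^2,\sigma_G^2)\le2\sum_{j=1}^2|\tilde M_j/M_j-1|.
\end{equation}
Indeed, $|\log(1+x)|\le2|x|$ for $|x|\le1/2$, and if either relative error exceeds $1/2$, the right side exceeds one.

\medskip\noindent
\textbf{Proof of Theorem \ref{t:cons}.} (i) Let $R(u)=u+M_2(u)/M_1(u)$ and $R_N(u)=u+\hat M_2(u)/\hat M_1(u)$. Almost surely, $R_N$ is defined on $[0,D]$ for large $N$. It is the mean of the observations $x\ge u$ with weights $x^{1-a}$, so it is nondecreasing. The function $R$ is continuous and nondecreasing, and $R_N(u)\to R(u)$ almost surely for each $u>0$ by the strong law.

If $M_1(0)<\infty$, then $M_2(0)<\infty$ and the strong law gives $R_N(0)\to R(0+)$. If $M_1(0)=\infty$, the bound $R(u)\le\eta+\int_\eta^\infty x^{2-a}dF(x)/M_1(u)$ for $u<\eta$ shows that $R(0+)=0$. Then $R_N(0)\to0$ by monotonicity. Monotone functions that converge to a continuous limit on a dense subset of $[0,D]$ containing both endpoints converge uniformly. This proves (i).

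(ii) Let $\theta_l=\exp(3^l)$ and $w_l\propto\exp(-\theta_l^{1/2})$ for $l\ge1$. For $\omega\in\{1,2\}^{\mathbb N}$, let $G_\omega$ give probability $w_l$ to $\sigma^2=\omega_l\theta_l$. All moments of $\sigma^2$ are finite. Take $u\in[\theta_l,2\theta_l]$ with $l$ large. In (\ref{laplace}), atom $l$ contributes $\exp\{-\theta_l^{1/2}+O(\log\theta_l)\}$, and all other atoms together contribute at most $\exp(-c\theta_l^{2/3})$. Hence $\sigma^2_{G_\omega}(u)/(\omega_l\theta_l)\to1$ as $l\to\infty$, uniformly in $\omega$ and in such $u$.

Let the $\omega_l$ be independent and uniform, and take $N=\lceil1/w_l\rceil$. With probability at least $c$, exactly one observation comes from atom $l$. Condition on this event, on the atom labels, on the other coordinates of $\omega$, and on the other observations. The remaining observation has one of two densities, according to $\omega_l$, and both are at least $c/\theta_l$ on $[\theta_l,2\theta_l]$. On that interval, the two possible Bayes rules have ratio close to $2$. So any estimator has error $d\ge1/4$ at this observation with probability at least $c$, averaged over $\omega$, for all large $l$. By dominated convergence, the maximal error cannot tend to zero in probability for every $\omega$. \qed

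\medskip
From now on $k\ge4$, except in the proof of Theorem \ref{t:local}(ii).

\begin{lemma}\label{l:dev}
The following hold for every prior.

(a) For $t\ge1$, with probability at least $1-e^{-t}$, $|\hat M_j(u)-M_j(u)|\le C\rho_j\{u,N/\tau(u)\}$ for all $u$ and $j$.

(b) With probability at least $1-16N^{-2}$, $|\hat M_j(u)-M_j(u)|\le\hat\rho_j(u)\le C\rho_j(u,N_*)$ for all $u$ and $j$.

(c) For $v_0>0$, $E\sup_{v\ge v_0}|\hat M_j(v)-M_j(v)|\le4\{V_j(v_0)/N\}^{1/2}$.
\end{lemma}

\begin{proof}
Let $g_u(x)=u^{a-j}\ell_j(x,u)=(u/x)^{a-j}(1-u/x)^{j-1}\I(u\le x)$. For fixed $x$, the map $u\mapsto g_u(x)$ is unimodal, takes values in $[0,1]$, and is continuous except possibly at $u=x$. Its variation on $(0,u]$, averaged over $x\sim F$, is therefore a continuous nondecreasing function of $u$ bounded by $2$. Consequently, for each integer $J$, we can cut $(0,\infty)$ into at most $2J$ intervals on each of which $\overline g=\sup_ug_u$ and $\underline g=\inf_ug_u$ satisfy $P(\overline g-\underline g)\le1/J$. The same is true for the family $g_u^2$.

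(a) The $L_2(F)$ bracketing numbers of $\{g_u\}$ are thus at most $C/\eta^2$ for $\eta\le1$. For $v\le1$, let $Z=\sup\{|P_Ng_u-Pg_u|:Pg_u^2\le v^2\}$. We use two standard facts about classes of functions with values in $[0,1]$. Under this bracketing bound, Lemma 3.4.2 of \cite{VW96} gives
\[
EZ\le C\big[v\{\log(e/v)/N\}^{1/2}+\log(e/v)/N\big].
\]
The inequality of \cite{Bousquet02} gives $Z\le2EZ+v(2x/N)^{1/2}+Cx/N$ with probability at least $1-2e^{-x}$. Apply these with $v=2^{-s}$ and $x=t+s+2$, for $s=0,1,\dots$ and $j=1,2$. The total failure probability is at most $e^{-t}$. If $4^{-s-1}<Pg_u^2\le4^{-s}$, then $s\le C\log\{1/\kappa(u)\}$, because $Pg_u^2\ge(Pg_u)^2\ge\kappa(u)^2$. This proves (a).

(b) Take $J=N$ and $t=3\log N$. Apply Bernstein's inequality to the upper tail of $P_N\overline g$ and the lower tail of $P_N\underline g$, for every bracket of the four families $g_u$ and $g_u^2$, $j=1,2$. The failure probability is at most $16Ne^{-t}=16N^{-2}$. Since $P\overline g^2\le Pg^2+2/N$, every member $g$ of these families then satisfies
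\[
|P_Ng-Pg|\le(2tPg^2/N)^{1/2}+(1+2\sqrt t+t/3)/N\le(6Pg^2/N_*)^{1/2}+12/N_*.
\]
Taking $g=g_u^2$ gives $|P_Ng_u^2-Pg_u^2|\le Pg_u^2/2+15/N_*$. Hence
\[
|P_Ng_u-Pg_u|\le4(P_Ng_u^2/N_*)^{1/2}+26/N_*\le C\{(Pg_u^2/N_*)^{1/2}+1/N_*\}.
\]
Multiplying by $u^{j-a}$ proves (b).

(c) For $v\ge v_0$, $\ell_j(x,v)$ is the product of $\ell_j(x,v_0)$ and a nondecreasing function of $x$ with values in $[0,1]$. It is therefore an average of the functions $\ell_j(x,v_0)\I(x\ge y)$, and it suffices to bound the supremum over $y$. Symmetrize, order the observations, and apply Doob's $L_2$ inequality to the partial sums. Each of the two inequalities contributes a factor $2$.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{t:line}.} Combine (\ref{ratio}) with $E|\hat M_j-M_j|\le(V_j/N)^{1/2}$ for the first claim, and with Lemma \ref{l:dev}(a) for the second. \qed

\medskip
The proof of Theorem \ref{t:local} needs three lemmas. For a finite signed measure $\nu$, let $f^\nu=\int p_\lambda\,d\nu(\lambda)$. Define $M_j^\nu$ and $V_j^\nu$ with $f^\nu$ in place of $f$, and write $M_j^\lambda$ and $V_j^\lambda$ when $\nu=[\lambda]$. Let $\nu=\nu^+-\nu^-$ be the Jordan decomposition, $|\nu|=\nu^++\nu^-$, and $\|\nu\|$ the mass of $|\nu|$. Put
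\[
Q(\nu,G)=\int\frac{(f^\nu)^2}{f^G+|f^\nu|}\,dx\le\min\Big\{\|\nu\|,\int\frac{(f^\nu)^2}{f^G}\,dx\Big\}.
\]
The map $(x,y)\mapsto x^2/(y+|x|)$ is convex for $y>0$, so $Q$ is jointly convex.

\begin{lemma}\label{l:two}
Let $H_\pm=(G+\nu^\pm)/(1+\|\nu^\pm\|)$. If $Q(\nu,G)\le1/(4N)$, then for every $u$ and every estimator,
\[
\max_\pm E_{H_\pm}d\{\tilde\sigma^2(u),\sigma^2_{H_\pm}(u)\}\ge\tfrac14\,d\{\sigma^2_{H_+}(u),\sigma^2_{H_-}(u)\}.
\]
The same holds with $d$ replaced by absolute error.
\end{lemma}

\begin{proof}
Normalization in $L_2$ is a contraction outside the unit ball. The squared Hellinger distance between the two marginals is therefore at most
\[
\int\big\{(f^G+f^{\nu^+})^{1/2}-(f^G+f^{\nu^-})^{1/2}\big\}^2dx\le Q(\nu,G).
\]
The laws of the two samples are then within total variation distance $1/2$, and Le Cam's two-point argument applies.
\end{proof}

The next lemma uses the classical construction of sharply peaked polynomials from Chebyshev polynomials.

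\begin{lemma}\label{l:needle}
There is $L_0=L_0(k)$ such that, for $L\ge L_0$ and $j\in\{1,2\}$, some function $S(y)=\sum_{1\le i\le L/4}c_ie^{iy/L}$ satisfies
\[
\sum_i|c_i|\le Ce^{L/24},\qquad|S(y)|\le C(1+|y|)^{-a}\quad(y\le L),\qquad\int_0^\infty y^{i-1}e^{-y/2}S(y)\,dy=\I(i=j)\quad(i=1,2).
\]
\end{lemma}

\begin{proof}
Fix an even integer $A\ge a+1$ and put $L_0=30A$. Let $D$ be the largest odd integer not exceeding $L/(30A)$, so that $D\asymp L$. Define $U(s)=\sin(D\arcsin s)/(Ds)$. This equals $\pm T_D(s)/(Ds)$, where $T_D$ is the Chebyshev polynomial. It is a polynomial of degree $D-1$, and the absolute values of its coefficients sum to at most $3^D$. Also $|U(s)|\le\min\{1,1/(D|s|)\}$ on $[-1,1]$, and $U(s)\ge1/2$ for $|s|\le1/D$.

With $w=e^{y/L}$, set
\[
R(y)=w\,U\{(w-1)/2\}^A\ge0,\qquad Y(y)=L(w-1).
\]
Both $R$ and $RY$ are polynomials in $w$ with no constant term and degree at most $AD\le L/30$. The absolute values of their coefficients sum to at most $2L3^{L/30}\le Ce^{L/24}$.

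For $y\le L$ we have $|w-1|/2<1$. If $|y|\le L$, then $D|w-1|\asymp|Y|\asymp|y|$, so $R\le C(1+|y|)^{-A}$. If $y<-L$, then $R\le Ce^{-|y|/L}L^{-A}\le C|y|^{-A}$ and $|Y|\le|y|$. Hence $R$ and $|RY|$ are at most $C(1+|y|)^{-a}$ for $y\le L$.

Let $d\mu=e^{-y/2}R(y)\,dy$ on $(0,\infty)$, and consider the $2\times2$ matrix with entries $\int y^{i-1}Y^{l-1}d\mu$. The entries are bounded by $C$. This follows from the last estimate on $[0,L]$, and from the bound $Ce^{L/24}e^{y/4}$ on $R$ and $RY$ for $y>L$. The determinant is
\[
\frac12\iint(y-y')\{Y(y)-Y(y')\}\,d\mu(y)\,d\mu(y')\ge c,
\]
because $Y'\ge1$ on $(0,\infty)$ and $R\ge2^{-A}$ on $[0,1]$. So the two integral equations have a solution $S=R(\alpha_1+\alpha_2Y)$ with $|\alpha_1|+|\alpha_2|\le C$.
\end{proof}

\begin{lemma}\label{l:comp}
Evaluate all $M_i$ and $V_i$ at $u=1$. Let $j\in\{1,2\}$, $0<\xi\le1$ and $\lambda>0$, and put $\Delta_\lambda=\xi^2V_j^\lambda$. There is a signed measure $\nu_\lambda$, measurable in $\lambda$, such that
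\begin{gather}
M_j^{\nu_\lambda}\asymp\xi V_j^\lambda,\qquad M_{3-j}^{\nu_\lambda}=0,\qquad Q(\nu_\lambda,[\lambda])\le C\Delta_\lambda,\qquad\|\nu_\lambda\|\le C\Delta_\lambda^{1/3},\label{comp1}\\
M_i^{|\nu_\lambda|}\le C\{M_i^\lambda+(\Delta_\lambda V_i^\lambda)^{1/2}\},\qquad V_i^{|\nu_\lambda|}\le C\{V_i^\lambda+(\Delta_\lambda V_i^\lambda)^{1/2}\},\qquad i=1,2.\label{comp2}
\end{gather}
\end{lemma}

\begin{proof}
We use the identity
\begin{equation}\label{tilt}
e^{-tx}p_\lambda(x)=\{\lambda/(\lambda+t)\}^a\,p_{\lambda+t}(x),\qquad t>-\lambda.
\end{equation}

\emph{Case $\lambda\le1$.} Put $\phi_l(x)=(x-1)^{l-1}(x+1)^{1-a}$ for $l=1,2$. Then
\[
B_{il}:=\int\ell_i(x,1)\phi_l(x)p_\lambda(x)\,dx=\int_0^\infty y^{i+l-2}W(y)\,dy,\qquad W(y)=\frac{\lambda^a(y+2)^{1-a}e^{-\lambda(y+1)}}{\Gamma(a)},
\]
and $B_{ii}\asymp V_i^\lambda$. Since $W$ is decreasing, it is a mixture of uniform densities on intervals $(0,z)$. The Cauchy--Schwarz inequality for the mixing measure gives $B_{12}^2\le\frac34B_{11}B_{22}$. So the equations $\sum_lB_{il}\alpha_l=B_{jj}\I(i=j)$ have a solution with $|\alpha_l|\le4(B_{jj}/B_{ll})^{1/2}$.

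As $a\ge2$, the functions $(x+1)^{1-a}$ and $(x+1)^{2-a}$ are Laplace transforms of positive measures on $[0,\infty)$. Also $\phi_2=(x+1)^{2-a}-2(x+1)^{1-a}$. By (\ref{tilt}), there is a signed measure $\nu_\lambda$ with
\[
f^{\nu_\lambda}=\xi p_\lambda(\alpha_1\phi_1+\alpha_2\phi_2),\qquad f^{|\nu_\lambda|}\le3\xi p_\lambda\sum_{l=1}^2|\alpha_l|(x+1)^{l-a}.
\]
The first two claims in (\ref{comp1}) hold by construction.

Next, $\int(x+1)^{2(l-a)}p_\lambda\,dx\le CV_l^\lambda$. Indeed, $(x+1)^{l-a}\le C\ell_l(x,1)$ for $x\ge2$, and $\int_0^2p_\lambda\le C\int_2^3p_\lambda\le CV_l^\lambda$. It follows that $\int(f^{|\nu_\lambda|})^2/p_\lambda\le C\Delta_\lambda$, which bounds $Q$. By the Cauchy--Schwarz inequality and $\ell_i\le1$, it also gives
\[
\|\nu_\lambda\|\le C\Delta_\lambda^{1/2}\le C\Delta_\lambda^{1/3},\qquad V_i^{|\nu_\lambda|}\le M_i^{|\nu_\lambda|}\le C(\Delta_\lambda V_i^\lambda)^{1/2}.
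\]

\emph{Case $\lambda>1$.} Here $M_i^\lambda\asymp\lambda^{a-i}e^{-\lambda}$ and $V_i^\lambda\asymp\lambda^{a+1-2i}e^{-\lambda}$. Put $\eta=\xi\lambda^{1-j}\le1$, so that $\Delta_\lambda\asymp\eta^2\lambda^{a-1}e^{-\lambda}$. Take $S$ from Lemma \ref{l:needle} with $L=L_0+8\log(1/\eta)$. Then $\sum|c_i|\le C\eta^{-1/3}$. With $y=\lambda(x-1)$, define
\[
f^{\nu_\lambda}(x)=\eta\,p_\lambda(x)\,e^{y/2}S(y).
\]
By (\ref{tilt}), $\nu_\lambda$ is a discrete signed measure on $[\lambda/4,\lambda/2]$, and $\|\nu_\lambda\|\le C\eta^{2/3}e^{-\lambda/2}\le C\Delta_\lambda^{1/3}$. Moreover,
\[
M_i^{\nu_\lambda}=\frac{\eta\lambda^{a-i}e^{-\lambda}}{\Gamma(a)}\int_0^\infty y^{i-1}e^{-y/2}S(y)\,dy,
\]
which gives the first two claims in (\ref{comp1}).

To bound $Q$, note that $p_\lambda(x)\,dx\le C\lambda^{a-1}e^{-\lambda}(1+|y|)^{a-1}e^{-y}\,dy$. Bound the integrand of $Q$ by $(f^{\nu_\lambda})^2/p_\lambda$ for $y\le L$, and by $|f^{\nu_\lambda}|$ for $y>L$. This gives
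\[
Q(\nu_\lambda,[\lambda])\le C\lambda^{a-1}e^{-\lambda}\Big\{\eta^2\int_{-\infty}^L(1+|y|)^{-a-1}dy+\eta e^{L/24}\int_L^\infty(1+y)^{a-1}e^{-y/4}dy\Big\}.
\]
The second term in braces is at most $C\eta e^{-L/8}\le C\eta^2$. Hence $Q\le C\Delta_\lambda$. Finally, $f^{|\nu_\lambda|}(x)\le Cp_\lambda(x)e^{3y/4}$ for $x\ge1$. Integrating gives $M_i^{|\nu_\lambda|}\le CM_i^\lambda$ and $V_i^{|\nu_\lambda|}\le CV_i^\lambda$.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{t:local}.} (i) The upper bound follows from Theorem \ref{t:line}. For the lower bound, rescale so that $u=1$. Write $\rho_i=\rho_i(1,N)$, and choose $j$ to maximize $\rho_j/M_j$. Let $\gamma\in(0,1]$ be a constant to be fixed. We claim that there is a signed measure $\nu$ such that, with constants not depending on $\gamma$,
\begin{gather*}
M_j^\nu\ge c\gamma\rho_j,\qquad M_{3-j}^\nu=0,\qquad Q(\nu,G)\le C\gamma/N,\qquad\|\nu\|\le C(\gamma/N)^{1/3},\\
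M_i^{|\nu|}\le C(M_i+\rho_i),\qquad V_i^{|\nu|}\le C(V_i+1/N),\qquad i=1,2.
\end{gather*}

Suppose first that $V_j\ge1/N$. Apply Lemma \ref{l:comp} with $\xi=\gamma(NV_j)^{-1/2}$, and put $\nu=\int\nu_\lambda\,dG(\lambda)$. Then $\int\Delta_\lambda\,dG=\gamma^2/N$ and $\xi V_j\ge\gamma\rho_j/2$. The claim follows by integrating (\ref{comp1}) and (\ref{comp2}), using the convexity of $Q$, Jensen's inequality and the Cauchy--Schwarz inequality.

Suppose next that $V_j<1/N$, so that $\rho_j\le2/N$. The matrix $(M_i^\lambda)_{i,\lambda\in\{1,2\}}$ is invertible by (\ref{laplace}). Hence some $\nu$ supported on $\{1,2\}$ has $M_j^\nu=\gamma/N$, $M_{3-j}^\nu=0$ and $\|\nu\|\le C\gamma/N$. The claim follows because $\ell_i\le1$.

Now fix $\gamma$ so small that $Q(\nu,G)\le1/(4N)$ and $\|\nu\|\le N^{-1/3}$. The priors $H_\pm$ of Lemma \ref{l:two} are within total variation distance $N^{-1/3}$ of $G$. They satisfy $M_i^{H_\pm}\ge M_i/2$ and $V_i^{H_\pm}\le C(V_i+1/N)$. So $\varepsilon_N(1;H_\pm)\le C\varepsilon_N(1;G)$, and both belong to $\mathcal H$. Since $M_{3-j}^{\nu^+}=M_{3-j}^{\nu^-}$,
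\[
\Big|\log\frac{\sigma^2_{H_+}(1)}{\sigma^2_{H_-}(1)}\Big|=\log\Big(1+\frac{M_j^\nu}{M_j+M_j^{\nu^-}}\Big)\ge\frac{c\rho_j}{M_j+\rho_j}\ge c\,\varepsilon_N(1;G).
\]
Lemma \ref{l:two} completes the proof.

(ii) Let $H=(1-\omega)G+\omega[\lambda]$. Since $a<2$, formula (\ref{laplace}) gives $\sigma_H^2(u)\to\infty$ as $\lambda\downarrow0$, for each $\omega>0$. The laws of the two samples are within total variation distance $N\omega$. For small $\lambda$, the larger of the risks at $G$ and $H$ is therefore at least $(1-N\omega)/2$. Let $\omega\downarrow0$. \qed

\medskip\noindent
\textbf{Proof of Theorem \ref{t:global}.} By Theorem \ref{t:line} and (\ref{crude}), with probability at least $1-e^{-t}$, the error of $\hat\sigma_F^2$ on $\K$ is at most $C[\{t+\log(1/\delta)\}/(N\delta)]^{1/2}$. Integrating in $t$ gives the upper bound.

For the lower bound, let $T=T(k)$ be a large constant, and let $J=\lfloor c_1/\delta\rfloor$ with $c_1=\min_jT^{a-j}e^{-T}/\Gamma(a)$. We take $\delta$ small enough that $J\ge3$. Put $\eta=\min[1,\{J\log J/(2N)\}^{1/2}]$ and, for $2\le l\le J$,
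\[
G=\frac1J\sum_{i=1}^J[2^i],\qquad H_l=\frac{G+(\eta/J)[2^l]}{1+\eta/J},\qquad u_l=T2^{-l}.
\]
Both $G$ and $H_l$ have mass at least $1/J$ at $2^l$. So $u_l\in\K$ under both priors.

Let $\pi_j$ be the fraction of $M_j^G(u_l)$ contributed by the atom $2^l$. Then
\[
\frac{\sigma^2_{H_l}(u_l)}{\sigma^2_G(u_l)}=\frac{1+\eta\pi_2}{1+\eta\pi_1},\qquad\frac1{\pi_j}=\sum_{i=1-l}^{J-l}2^{i(a-j)}e^{-T(2^i-1)}.
\]
As $a>1$, we have $1/\pi_1\le C$. In $1/\pi_2-1/\pi_1$, the terms with $i\le0$ are nonnegative. Keeping only $i=-1$ among them, we get
\[
\frac1{\pi_2}-\frac1{\pi_1}\ge2^{1-a}e^{T/2}-\sum_{i\ge1}2^{i(a-1)}e^{-T(2^i-1)}\ge1
\]
for large $T$. Hence $\pi_1-\pi_2\ge c$, and $d\{\sigma^2_{H_l}(u_l),\sigma_G^2(u_l)\}\ge c_2\eta$ for a constant $c_2>0$.

Let $B_{ll'}=J^{-1}\int p_{2^l}p_{2^{l'}}/f^G$. These numbers are nonnegative, and $\sum_{l'=1}^JB_{ll'}=1$. Also $\int f^{H_l}f^{H_{l'}}/f^G\le1+\eta^2B_{ll'}/J$. Let $\bar P$ be the average over $l$ of the laws of the sample under $H_l$. Using $e^{tx}\le1+xe^t$ for $x\in[0,1]$ and $t\ge0$, we find
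\[
\chi^2(\bar P,P_G)\le\frac1{(J-1)^2}\sum_{l,l'=2}^J\big(e^{N\eta^2B_{ll'}/J}-1\big)\le\frac{e^{N\eta^2/J}}{J-1}\le\frac{\sqrt J}{J-1}\le1.
\]
The total variation distance between $\bar P$ and $P_G$ is thus at most $1/2$.

Let $\mathcal E$ be the event that $d\{\tilde\sigma^2(u_l),\sigma_G^2(u_l)\}\ge c_2\eta/2$ for some $l$. Either $P_G(\mathcal E)\ge1/4$, or $P_{H_l}(\mathcal E^c)\ge1/4$ for some $l$. In both cases the maximal risk is at least $c_2\eta/8$, which has the required order. \qed

\medskip\noindent
\textbf{Proof of Corollary \ref{c:as}.} Apply Theorem \ref{t:line} with $t=2\log N$, together with (\ref{crude}) and the Borel--Cantelli lemma. This gives the first claim. By (\ref{laplace}), $\kappa(u)\ge c_Ge^{-C_Gu}$ for $u\ge1$, with constants depending on $G$. The first claim with $\delta_N=N^{-1/2}$ therefore covers $[1,\sqrt{\log N}]$, and Theorem \ref{t:cons}(i) covers $(0,1]$. For larger $u$, use that $\sigma_G^2$ is nondecreasing and bounded. \qed

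\medskip\noindent
\textbf{Proof of Theorem \ref{t:moment}.} (i) We may assume $n\ge1$ and $\D\ne\emptyset$. Put $r=r(n)$ and $z=h\Lambda=r^{1/\beta}\le1$. For $u\in\D\cup\{0\}$, let $\pi$ be the probability measure proportional to $\lambda^{a-1}e^{-\lambda u}dG(\lambda)$. Then
\begin{equation}\label{post}
E_\pi\lambda^\beta\le K/\delta=\Lambda^\beta,\qquad M_2(u)/M_1(u)=E_\pi\lambda^{-1}\ge1/\Lambda,
\end{equation}
the second inequality by Jensen's inequality. Hence $\bar M_1=M_1$ and $\bar M_2=\Lambda M_2$ both exceed $\delta$ on $\D$.

For the bias, (\ref{bias}) and $m\ge\beta$ give
\begin{equation}\label{biasbd}
\frac{b_2(u;h,m)}{M_2(u)}\le\frac{b_1(u;h,m)}{M_1(u)}\le E_\pi(\lambda h)^\beta\le r.
\end{equation}
The first inequality holds because tilting $\pi$ by the decreasing function $1/\lambda$ lowers the mean of an increasing function.

For the variance, let $\psi(z)=z^{\min(\beta,1)}$ in the first two cases of (\ref{rate}), and $\psi(z)=z\log(1+1/z)$ in the third. We claim that
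\begin{equation}\label{varbd}
\frac{V_j(u\vee h)}{M_j(u)^2}\le\frac{Ch^{1-a}\psi(z)}{\bar M_j(u)}.
\end{equation}
For $j=2$, this follows from $V_2(u\vee h)\le h^{2-a}M_2(u)$ and $z\le C\psi(z)$. For $j=1$, Tonelli's theorem gives
\[
V_1(u\vee h)\le h^{1-a}M_1(u)\,E_\pi\varphi(\lambda h),\qquad\varphi(s)=s\int_0^\infty(1+y)^{1-a}e^{-sy}\,dy.
\]
We have $\varphi\le1$, and $\varphi(s)\le s/(a-2)$ if $a>2$. If $a=2$, then $\varphi(s)=sE\log(1+Y)\le s\log(1+1/s)$, where $Y$ is exponential with rate $s$. In all cases $\varphi\le C\psi$. By (\ref{post}) and Jensen's inequality, $E_\pi\psi(\lambda h)\le\psi(z)$. This proves (\ref{varbd}). Checking the three cases of (\ref{rate}) also shows that
\begin{equation}\label{balance}
z^{1-a}\psi(z)/n\le Cr^2,\qquad z^{1-a}/n\le r.
\end{equation}

Let
\[
Z_j=\sup_{u\in\D}\ \sup_{v\ge u\vee h}\frac{|\hat M_j(v)-M_j(v)|}{M_j(u)}.
\]
Split $\D$ into the intervals on which $2^s\delta<\bar M_j(u)\le2^{s+1}\delta$, for $s\ge0$. Apply Lemma \ref{l:dev}(c) and (\ref{varbd}) at the left endpoint of each. Since $h^{1-a}/(N\delta)=z^{1-a}/n$, we obtain
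\[
EZ_j\le C\sum_{s\ge0}2^{-s/2}\{z^{1-a}\psi(z)/n\}^{1/2}\le Cr.
\]
On $\D$, $|\hat M_j(u;h,m)/M_j(u)-1|\le r+2^mZ_j$. By (\ref{ratio}), this proves the bound for $\hat\sigma^2_{h,m}$.

Now consider $\hat\sigma_F^2$ with $\beta\le1$. We may assume $r\le1/2$. For $u\in\D$ with $u\ge h$, the relative error of $\hat M_j(u)$ is at most $Z_j$. For $u<h$, monotonicity bounds it by
\[
Z_j+\frac{\{\hat M_j(0)-\hat M_j(h)\}+\{M_j(0)-M_j(h)\}}{M_j(h)}.
\]
By (\ref{biasbd}) with $u=0$ and $m=1$, $M_j(0)-M_j(h)\le rM_j(0)$. So the fraction has mean at most $4r$. Finally, if $k=4$ and $\beta>1$, then (\ref{post}) also holds with $\beta$ replaced by $1$, and $r(n)$ is unchanged. The same argument applies with $z=r$.

(ii) Let $\lambda_*=\{\Gamma(a)\delta\}^{1/(a-1)}$. On $\D$ we have $E_\pi\lambda^{1-a}\le1/\{\Gamma(a)\delta\}$. As $a-1\ge1$, Jensen's inequality gives $\sigma_G^2(u)\le a/\lambda_*$. Truncate $\hat\sigma^2_{h,m}$ at this value. Since $|x-y|\le(a/\lambda_*)d(x,y)$ on $(0,a/\lambda_*]$, both upper bounds follow from (i).

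The minimax risk is nonincreasing in $N$, so for the lower bounds we may assume $n\ge1$. Put
\[
\lambda_0=16^{-1/\beta}\Lambda,\qquad w=4\Gamma(a)\delta\lambda_0^{1-a}\asymp q,\qquad G_0=w[\lambda_0]+(1-w)[\lambda_*].
\]
Note that $(\lambda_*/\Lambda)^{a-1}=\Gamma(a)q$. For small $q$, we therefore have $w\le1/2$, $\lambda_*/\lambda_0\le1/20$ and $G_0\in\mathcal G(\beta,K/2)$. Under $G_0$, $4\delta\le M_1(0)\le5\delta$ and $M_2(0)\ge\delta/(2\lambda_*)$.

We construct a positive measure $\nu$ on $[\lambda_0,\infty)$ such that
\begin{equation}\label{need}
\|\nu\|\le1,\qquad\int\lambda^{a-1+\beta}d\nu\le\Gamma(a)K/2,\qquad Q(\nu,G_0)\le1/(4N),\qquad M_1^\nu(0)\ge c\delta r.
\end{equation}
Let $c_0$ be a small constant. In the first two cases of (\ref{rate}), take $\nu=c_0qz^{\beta+a-1}[\Lambda/z]$. The moment in (\ref{need}) equals $c_0K$, and $M_1^\nu(0)=c_0\delta r/\Gamma(a)$. If $\beta<1$, then $Q\le\|\nu\|=c_0/N$. In the second case, we use $\int p_\mu^2/p_\lambda\le(\mu/\lambda)^a$ for $\mu\ge\lambda$, and obtain
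\begin{equation}\label{chi}
\int(f^\nu)^2/f^{G_0}\le Cc_0^2qz^{2\beta+a-2}=Cc_0^2/N.
\end{equation}
In the third case $a=2$. With $\zeta=n^{-1/(2\beta)}$ and $\eta=c_0\{n\log(en)\}^{-1/2}$, take
\[
\nu=\eta w\int_0^\infty\frac{e^{-s\zeta}}{(1+s)^2}\,[\lambda_0(1+s)]\,ds,\qquad\text{so that}\qquad f^\nu(x)=\frac{\eta w\,p_{\lambda_0}(x)}{\lambda_0x+\zeta}.
\]
The moment in (\ref{need}) is at most $C\eta K\zeta^{-\beta}\le Cc_0K$. Also $M_1^\nu(0)\asymp\eta\delta\log(en)=c_0\delta r$, and
\[
Q\le\eta^2w\int_0^\infty\frac{ye^{-y}}{(y+\zeta)^2}\,dy\le Cc_0^2/N.
\]
So (\ref{need}) holds in all cases for small $c_0$.

The prior $G_1=(G_0+\nu)/(1+\|\nu\|)$ belongs to $\G$, and $M_1^{G_1}(0)\ge2\delta$. Let $x=M_1^\nu(0)/M_1^{G_0}(0)\ge cr$. Since $\nu$ is supported on $[\lambda_0,\infty)$, we have $M_2^\nu(0)/M_2^{G_0}(0)\le10(\lambda_*/\lambda_0)x\le x/2$. Hence
\[
\frac{\sigma^2_{G_1}(0+)}{\sigma^2_{G_0}(0+)}\le\frac{1+x/2}{1+x}\le1-cr,\qquad\sigma_{G_0}^2(0+)\ge\frac a{10\lambda_*}.
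\]
By continuity, some small $u$ belongs to $\D$ under both priors, and the two rules differ there by at least $cr$ in $d$ and by at least $cr/\lambda_*$ in absolute value. Lemma \ref{l:two} gives both lower bounds.

(iii) The upper bound is part (i) with $\beta=1$. For the lower bound, $F(x)\le x^aE\lambda^a/\Gamma(a+1)$. So, with probability at least $1/2$, no observation falls in $(0,x_N]$, where $x_N=c_GN^{-1/a}$. On this event, $\hat\sigma_F^2(u)$ has slope $-a$ on $(0,x_N]$, while $\sigma_G^2$ is nondecreasing. The absolute error at $x_N/2$ or at $x_N$ is then at least $ax_N/4$. For large $N$ both points lie in $\D$, where $\sigma_G^2\le a/\lambda_*$. The error in $d$ is therefore also at least a constant multiple of $x_N$. \qed

\medskip\noindent
\textbf{Proof of Theorem \ref{t:adapt}.} (i) Work on the event of Lemma \ref{l:dev}(b). Since $\hat\rho_j$ is nonincreasing,
\[
|\hat M_j(u;h,m)-M_j(u)+b_j(u;h,m)|\le2^m\hat\rho_j(u+h)\qquad\text{for all }u,h,m.
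\]
Because $b_j\ge0$, it follows that
\[
0\le M_j(u)-\check M_j(u)\le\inf_{h,m}\{b_j(u;h,m)+2^{m+1}\hat\rho_j(u+h)\}.
\]
The displayed bound now follows from (\ref{ratio}). Taking $h=0$ and $m=1$ gives $C\varepsilon_{N_*}(u)$.

For the last claim, put $n'=n/\log N$, and assume $n'\ge1$. Take $m=\lceil\beta\rceil$ and $h=z/\Lambda$ with $z=r(n')^{1/\beta}$. For $u\in\D$, (\ref{biasbd}) bounds the bias terms by $r(n')$. By (\ref{varbd}) and (\ref{balance}),
\[
\rho_j(u+h,N_*)/M_j(u)\le C\{z^{1-a}\psi(z)/n'\}^{1/2}+z^{1-a}/n'\le Cr(n').
\]

(ii) We use the constrained risk argument of \cite{BL96}. Let $\gamma_0=\beta/(2\beta+a-2)$, and fix $0<\eta<\gamma-\gamma_0$. Take $G_0$ and $G_1$ from the preceding proof, with $N$ replaced by $N'=N/(\eta\log N)$ in the construction of $\nu$. The prior $G_0$ does not depend on $N$. The two rules differ by at least $2\Delta_N=cr(qN')$ in $d$, at a point $u_N$ that belongs to $\D$ under both priors. By (\ref{chi}), the likelihood ratio of the samples of size $N$ has second moment at most $(1+1/N')^N\le N^\eta$ under $G_0$.

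Let $\mathcal E$ be the event $d\{\tilde\sigma^2(u_N),\sigma^2_{G_0}(u_N)\}\ge\Delta_N$. Markov's inequality gives $P_{G_0}(\mathcal E)=O(N^{\gamma_0-\gamma})$. The Cauchy--Schwarz inequality then gives $P_{G_1}(\mathcal E)\le\{N^\eta P_{G_0}(\mathcal E)\}^{1/2}\to0$. Hence $\mathcal R(\tilde\sigma^2,G_1)\ge\Delta_N/2$ for large $N$, and $\Delta_N$ has the order of $r(n/\log N)$. \qed

\end{document}
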